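\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{parskip}

\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Isometric embeddings into the autonomous metric]{Isometric embeddings into the autonomous metric on Hamiltonian groups of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma$ be a connected symplectic surface which is not simply connected, for example a closed hyperbolic surface. We prove that every finite metric space with integer distances embeds isometrically into $\Ham(\Sigma)$ with the autonomous metric, and that $\Z^\infty$ with the supremum metric embeds with distortion arbitrarily close to one. The same holds for the entropy metric. The area and the topological type of $\Sigma$ may be infinite. It follows that the standard plane is the only connected surface whose autonomous metric is bounded.
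\end{abstract}

\maketitle

\section{Introduction and main result}

Let $\Sigma$ be a connected surface without boundary, equipped with an area form, and let $\Ham(\Sigma)$ be its group of compactly supported Hamiltonian diffeomorphisms. An element is \emph{autonomous} if it is generated by a compactly supported Hamiltonian which does not depend on time. Such elements generate the group \cite{Ba}. The \emph{autonomous norm} $\|f\|_{\Aut}$ is the least number of autonomous factors needed to write $f$. Allowing all elements of $\Ham(\Sigma)$ with zero topological entropy as factors gives the \emph{entropy norm} $\|f\|_{\Ent}$ of \cite{BM}. Flows on compact surfaces have zero entropy \cite{Yg}, so $\|f\|_{\Ent}\le\|f\|_{\Aut}$. The two norms define bi-invariant metrics $\mathbf d_{\Aut}$ and $\mathbf d_{\Ent}$ with integer values.

Brandenbursky \cite{B1} proved that $\mathbf d_{\Aut}$ is unbounded when $\Sigma$ is closed and hyperbolic. We show that integrality is the only restriction on the finite subspaces of this metric. Write $\Z^\infty$ for the set of finitely supported integer sequences.

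\begin{mainthm}\label{T:main}
Suppose that $\Sigma$ is not simply connected. For every $\eps>0$ there is a map $\Phi\colon\Z^\infty\to\Ham(\Sigma)$ such that for all $x,y\in\Z^\infty$
$$
(1-\eps)\|x-y\|_\infty\le \mathbf d_{\Ent}(\Phi(x),\Phi(y))\le \mathbf d_{\Aut}(\Phi(x),\Phi(y))\le\|x-y\|_\infty .
$$
Every finite metric space with integer distances, in particular every finite connected graph, has an embedding into $\Ham(\Sigma)$ which is isometric for both $\mathbf d_{\Aut}$ and $\mathbf d_{\Ent}$.
\end{mainthm}

\begin{maincor}\label{C:cones}
If $\Sigma$ is not simply connected, every asymptotic cone of $(\Ham(\Sigma),\mathbf d_{\Aut})$ contains an isometric copy of every separable metric space.
\end{maincor}

\begin{maincor}\label{C:class}
The autonomous metric of a connected surface $\Sigma$ is bounded if and only if $\Sigma$ is symplectomorphic to the standard plane.
\end{maincor}

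\begin{rem}
Unboundedness for the disc and the sphere goes back to Gambaudo and Ghys \cite{GG}, and the torus is treated in \cite{BKS}. Bi-Lipschitz copies of $\Z^m$ were constructed in \cite{BK1} for the disc and in \cite{B2} for closed hyperbolic surfaces. For the entropy metric, unboundedness on all compact surfaces is proved in \cite{BM}, and copies of $\Z^m$ are found in \cite{BM,BS} for the disc and the sphere. These arguments average quasi-morphisms over the surface. They need finite area, and they determine distances only up to multiplicative constants. Boundedness for the plane is proved in \cite{BK2}. To our knowledge Corollary~\ref{C:class} is new already for the cylinder $T^*S^1$.
\end{rem}

\begin{rem}
We replace averaging by actions on hyperbolic graphs of actual curves. This idea is due to Bowden, Hensel and Webb \cite{BHW}, and Jia and Webb \cite{JW} introduced area constraints on the curves in the case of the sphere. Our graphs live in an annular cover. There is one for each value of the flux, and different values give independent coordinates. Their hyperbolicity is proved with the unicorn paths of Hensel, Przytycki and Webb \cite{HPW}. We then use the counting functions of Fujiwara \cite{Fu} and Bestvina--Fujiwara \cite{BF}, with patterns chosen so that the defect estimate is almost attained.
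\end{rem}

\begin{rem}
The map $\Phi$ is not a homomorphism. We do not know whether one can take $\eps=0$, or whether Theorem~\ref{T:main} holds for the sphere and the disc.
\end{rem}

\section{Preliminaries}

\subsection{Hyperbolic graphs}
Let $X$ be a connected graph with path metric $d$ and base vertex $o$. Write $(x|y)_p=\frac12(d(p,x)+d(p,y)-d(x,y))$, and let $[x,y]$ denote a geodesic. The graph is $\delta$-hyperbolic if $(x|z)_p\ge\min\{(x|y)_p,(y|z)_p\}-\delta$ for all vertices $x,y,z,p$. The translation length of an isometry $g$ is $\ell(g)=\lim d(o,g^no)/n$, and $g$ is \emph{loxodromic} if $\ell(g)>0$. A loxodromic isometry fixes exactly two boundary points.

We use freely the Morse lemma and the approximation of finite sets by trees, as well as the following two standard facts about $\delta$-hyperbolic graphs; see \cite{CDP}.

\begin{itemize}
\item[(H1)] For every $K$ there is $K'=K'(K,\delta)$ with the following property. If $d(x_{i-1},x_i)\ge10K'$ and $(x_{i-1}|x_{i+1})_{x_i}\le K$ for all $i$, then $[x_0,x_k]$ passes within $K'$ of $x_1,\dots,x_{k-1}$, in this order.
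\item[(H2)] If $\ell(g)=0$ and $m$ is a vertex of $[o,go]$ nearest to its midpoint, then $d(m,gm)$ is bounded in terms of $\delta$.
\end{itemize}
For (H2), the inequality $\ell(g)\ge d(o,g^2o)-d(o,go)-2\delta$ gives $(o|g^2o)_{go}\ge\frac12d(o,go)-\delta$, and the triangle $o,go,g^2o$ is thin.

\begin{thm}[{\cite[Proposition 3.1]{Bow}}]\label{T:guess}
Let $Y$ be a connected graph and $D\ge0$. Suppose that to all vertices $x,y$ there is assigned a connected subgraph $\mathcal L(x,y)$ containing them, such that
\begin{enumerate}
\item $\mathcal L(x,y)$ lies in the $D$-neighbourhood of $\mathcal L(x,z)\cup\mathcal L(z,y)$ for every $z$;
\item $\mathcal L(x,y)$ has diameter at most $D$ if $d(x,y)\le1$.
\end{enumerate}
Then $Y$ is hyperbolic.
\end{thm}

Let a group $G$ act on $X$. We call loxodromic elements $b,b'$ \emph{unrelated} if for every $K$ there is a bound on $|p|$ and $|q|$ over all $g\in G$ and $p,q\in\Z$ satisfying
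$$
d(go,o)\le K,\qquad d(gb^po,b'^qo)\le K .
$$
This is an unoriented form of the inequivalence used in \cite{BF}. Taking $g=1$ and using the Morse lemma, we see that the products $(b^po|b'^qo)_o$ are then bounded.

\subsection{The annular cover}
From now on $\Sigma$ is not simply connected. Let $A\subset\Sigma$ be an open annulus with non-contractible core $\gamma$. After shrinking $A$ we identify it with $S^1\times(-r,r)$, where $S^1=\R/\Z$, the area form is $d\theta\wedge dp$, and $\gamma=\{p=0\}$.

Let $C\to\Sigma$ be the cover corresponding to the cyclic group generated by $\gamma$. It is an open cylinder with an area form. The annulus $A$ lifts homeomorphically to $C$. We denote this lift also by $A$, and its core by $o$. The end of $C$ on the side $p>0$ is the \emph{top}, and the other one is the \emph{bottom}.

A \emph{curve} is a smooth non-contractible simple closed curve in $C$. Its \emph{height} is the signed area between it and $o$, that is, the difference of the integrals of a primitive of the area form. The circle $\{p=s\}$ has height $s$, and a curve lying above another one has greater height. Let $G$ be the group of diffeomorphisms of $C$ which preserve the orientation, each end, and the height of every curve.

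A Hamiltonian isotopy of $\Sigma$ lifts to a Hamiltonian isotopy of $C$, which preserves heights. The orbits of a Hamiltonian loop on $\Sigma$ are contractible. Indeed, some orbit is constant if $\Sigma$ is not compact; their class is central if $\Sigma$ is closed and hyperbolic; and their class is determined by the flux if $\Sigma$ is a torus. Hence lifting defines a homomorphism $\Ham(\Sigma)\to G$. We use the same letter for a diffeomorphism and its lift.

\section{Proofs}

\subsection{Curves and lines}
Fix a diffeomorphism $C\cong S^1\times\R$. A \emph{line} is a piecewise smooth embedded copy of $\R$ which, outside a compact set, consists of two vertical rays, one going to each end. A curve transverse to a line meets it an odd number of times.

Let $Z$ be the bipartite graph whose vertices are the lines and the curves of height zero. A line and a curve are adjacent if they meet exactly once, transversally and at a smooth point of the line. Let $X$ be the graph whose vertices are the curves of height zero, two of them being adjacent if they have a common neighbour in $Z$. A line crossing two compact curves once each can be altered freely near the ends. So adjacency in $X$ does not depend on the product structure, and $G$ acts on $X$.

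\begin{lem}\label{L:sweep}
Let $\sigma$ be a line. Let $e_1,\dots,e_k$ be piecewise smooth arcs, rays or lines, vertical near the ends of $C$, whose endpoints lie on $\sigma$ and whose interiors miss $\sigma$. Suppose that they become disjoint when $C$ is cut along $\sigma$ and that at most one of them goes to each end. Then some curve of height zero is adjacent to $\sigma$ and meets each $e_i$ at most once, transversally.
\end{lem}

\begin{proof}
Cut $C$ along $\sigma$ and add one point at each end. Identify the result with a round disc, by a homeomorphism which is piecewise smooth away from these two points, so that the two copies of each point of $\sigma$ lie on a horizontal chord and each $e_i$ is a straight chord.

The horizontal chords give closed curves which sweep out $C$. Each meets $\sigma$ once and each $e_i$ at most once. Their heights vary continuously and take both signs, so one has height zero. Perturb it to a smooth curve which avoids all corners and endpoints, and restore its height in the complement of $\sigma\cup\bigcup e_i$.
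\end{proof}

\begin{lem}\label{L:neighbour}
Two lines $\sigma,\sigma'$ have a common neighbour in $Z$ in each of the following cases.
\begin{enumerate}
\item $\sigma'\subset\sigma\cup e$ for a single $e$ as in Lemma~\ref{L:sweep}.
\item Both lines cross a curve $\mu$ of positive height exactly once, and they coincide below $\mu$.
\item Both lines cross a curve $\mu$ of negative height exactly once, and they coincide above $\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (1), the curve given by Lemma~\ref{L:sweep} meets $\sigma'$ at most twice, hence exactly once. In case (2), sweep the region below $\mu$ by curves which cross the common ray once. One of them has height zero. Case (3) is symmetric.
\end{proof}

\begin{prop}\label{P:hyp}
The graph $X$ is connected and hyperbolic.
\end{prop}

\begin{proof}
Choose a countable $C^1$-dense family $\mathcal T$ of smooth lines in general position: any two are transverse and disjoint near the ends, and no three have a common point. Such a family is obtained by perturbing a countable dense family one member at a time. Let $Y$ be the graph on $\mathcal T$ in which two lines are adjacent if they have a common neighbour in $Z$.

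Adjacency in $Z$ is an open condition, so the lines on a path between curves can be replaced by members of $\mathcal T$. Hence $d_Z=2d_Y$ on $Y$ and $d_Z=2d_X$ on $X$. Every vertex of $Z$ is within distance $2$ of both $X$ and $Y$. So it suffices to show that $Y$ is connected and hyperbolic.

Orient all lines downwards. A \emph{unicorn} of a pair $\tau,\tau'\in\mathcal T$ is a line $a^+\cup a^-$, where $a^+$ is a top ray of one of the two lines, $a^-$ is a bottom ray of the other, and the rays meet only at their common endpoint. We also count $\tau$ and $\tau'$ as unicorns.

\emph{Step 1: connectedness.} Let $\sigma=a^+\cup a^-$ with $a^+\subset\tau$. Continue $a^+$ along $\tau$ until it next meets $a^-$. This gives a unicorn with a longer top ray, or $\tau$ itself if there is no further intersection. By Lemma~\ref{L:neighbour}(1) the new unicorn has a common neighbour with $\sigma$. The same applies to $\sigma=\tau'$, with $a^+$ empty. By iteration and symmetry, the unicorns of $\tau,\tau'$ are connected to each other by steps of length $2$ in $Z$.

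\emph{Step 2: adjacent lines.} Suppose that a curve $\kappa$ is adjacent to $\tau$ and $\tau'$. We may assume that it misses $\tau\cap\tau'$. It meets each unicorn at most twice, hence once. So all the unicorns are adjacent to $\kappa$.

\emph{Step 3: triangles.} Let $\sigma=a^+\cup a^-$ with $a^+\subset\tau$ and $a^-\subset\tau'$, and let $\tau''\in\mathcal T$ be a third line. We claim that $\sigma$ is within distance $4$ in $Z$ of a unicorn of $\tau,\tau''$ or of $\tau'',\tau'$.

Order the points of $\tau''\cap\sigma$ along $\tau''$. If there are none, or the first lies on $a^-$, or the last lies on $a^+$, the claim follows from Lemma~\ref{L:neighbour}(1). Otherwise let $y$ be the first point on $a^-$, and let $x\in a^+$ be its predecessor. Let $x'$ be the last point on $a^+$, and let $y'\in a^-$ be its successor. Remove from $\sigma$ a short open arc around its corner, and denote the remaining rays by $a_0^\pm$. Put
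$$
U=a_0^+\cup(\tau''\text{ from the top to }x),\qquad
V=a_0^-\cup(\tau''\text{ from }y'\text{ to the bottom}).
$$
The part of $\tau''$ in $U$ misses $a^-$, the part in $V$ misses $a^+$, and $x$ precedes $y'$. So $U$ and $V$ are disjoint connected graphs.

Add the top end to $U$ and the bottom end to $V$, and take disjoint thin regular neighbourhoods in the resulting sphere. Let $\mu$ be the boundary component of the first neighbourhood which faces $V$, and $\mu'$ that of the second which faces $U$. These are curves, and $\mu$ lies above $\mu'$. Therefore $\mu$ has positive height or $\mu'$ has negative height.

Suppose that $\mu$ has positive height. Let $\rho$ be the ray which follows $\tau''$ from $x$ to $y$ and then follows $a^-$ to the bottom. It meets $U$ only at $x$. Define
$$
\sigma_1=(a^+\text{ from the top to }x)\cup\rho,\qquad
\sigma_2=(\tau''\text{ from the top to }x)\cup\rho .
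$$
The lines $\sigma$ and $\sigma_1$ have a common neighbour by Lemma~\ref{L:neighbour}(1), and so do $\sigma_1$ and $\sigma_2$ by Lemma~\ref{L:neighbour}(2). The line $\sigma_2$ is a unicorn of $\tau'',\tau'$. If $\mu'$ has negative height, the symmetric argument with $x',y'$ gives a unicorn of $\tau,\tau''$. This proves the claim.

Finally, for each unicorn choose a member of $\mathcal T$ which has a common neighbour with it, taking the unicorn itself if it belongs to $\mathcal T$. Let $\mathcal L(\tau,\tau')$ be the union of the balls of radius $3$ in $Y$ about the lines chosen for the pair $\tau,\tau'$. It is connected by Step 1. Steps 3 and 2 give the two conditions of Theorem~\ref{T:guess}.
\end{proof}

\subsection{Translation length and entropy}
The next lemma is an analogue of Hempel's logarithmic bound \cite{He}. It is combined with Yomdin's theorem as in \cite{BM}.

\begin{lem}\label{L:log}
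If a curve $\kappa$ of height zero meets a line $\tau$ transversally in $N$ points, then $d_Z(\kappa,\tau)\le2\log_2N+1$.
\end{lem}

\begin{proof}
The number $N$ is odd, and the case $N=1$ is trivial. Let $N\ge3$. The first and the last intersection points along $\tau$ divide $\kappa$ into two arcs. One of them contains at most $(N-3)/2$ further intersection points. Follow $\tau$ from the top to the first point, then this arc, and then $\tau$ from the last point to the bottom. A small push-off is a line $\sigma$ adjacent to $\kappa$ which meets $\tau$ in at most $(N-3)/2$ points.

These points cut $\tau$ into at most $(N-1)/2$ pieces. By Lemma~\ref{L:sweep}, some neighbour of $\sigma$ meets $\tau$ in at most $(N-1)/2$ points. Now use induction.
\end{proof}

\begin{prop}\label{P:entropy}
Every $f\in\Ham(\Sigma)$ satisfies $\ell(f)\le\htop(f)/\log2$ on $X$.
\end{prop}

\begin{proof}
Fix a Riemannian metric on $\Sigma$ and lift it to $C$. Let $l_n$ be the length of $\kappa=f^no$, which equals the length of $f^n\gamma$. By the coarea formula and Sard's theorem, there are circles $\mu_\pm=\{p=s_\pm\}$ in $A$ with $s_-<0<s_+$, and a segment $\{\theta=\mathrm{const}\}$ joining them, which are transverse to $\kappa$ and meet it in at most $c\,l_n$ points in total. Here $c$ does not depend on $n$.

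The circle $\mu_+$ has positive height, so it does not lie below $\kappa$. Hence it can be reached from the top end by a ray which misses $\kappa$ and stays above $\mu_+$. In the same way $\mu_-$ can be reached from the bottom. Join these two rays by an arc of $\mu_+$, the segment, and an arc of $\mu_-$. The resulting line is adjacent to $o$ and meets $\kappa$ at most $c\,l_n$ times. By Lemma~\ref{L:log},
$$d_X(o,f^no)\le\log_2(c\,l_n)+1.$$
Yomdin's theorem \cite{Yo} gives $\limsup\frac1n\log l_n\le\htop(f)$. If $\Sigma$ is not compact, we apply it after embedding a compact subsurface containing $\gamma$ and the support of $f$ into a closed surface.
\end{proof}

\subsection{Unrelated loxodromic elements}

\begin{prop}\label{P:lox}
There are $b_0,b_1,\ldots\in\Ham(A)$ which are loxodromic on $X$ and pairwise unrelated with respect to $G$. Each is a product of two autonomous elements of $\Ham(A)$.
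\end{prop}

\begin{proof}
Put $r_i=4^{-i-1}r$. Remove three open discs from $S^1\times[-r_i,r_i]$ to obtain a five-holed sphere $S_i$ with $\area(S_i)<r_i/2$.

Let $\alpha\subset S_i$ be a simple closed curve enclosing two of the discs. Let $\alpha'$ be its image under a high power of a pseudo-Anosov map of $S_i$ which preserves each boundary component. Then $\alpha,\alpha'$ fill $S_i$, and each bounds a disc in $S^1\times(-r_i,r_i)$. A Dehn twist about such a curve is the time-one map of an autonomous Hamiltonian flow which turns that disc through a full revolution and is cut off just outside it. Let $b_i=T_\alpha T_{\alpha'}^{-1}$ be the product of these twists. It is supported in the interior of $S_i$ and represents a pseudo-Anosov class by Thurston's construction \cite[Section 14.1]{FM}. It is therefore loxodromic on the arc and curve graph of $S_i$ \cite{MM1,MM2}.

For a curve or line $\kappa$ in $C$, let $\pi_i(\kappa)$ be the set of isotopy classes of essential arcs and essential non-peripheral closed curves among the components of $\kappa\cap S_i$. We project only finitely many objects at a time, so we may move $\partial S_i$ slightly to make it transverse to them.

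A line has non-empty projection, because it contains an arc joining different boundary components of $S_i$. So does every curve $\kappa$ whose height has absolute value at most $r_i/2$. Otherwise $\kappa$ would lie in one complementary component of $S_i$, enlarged by a collar or by half-discs inside $S_i$. That component is not a disc, since $\kappa$ is not contractible. So the height of $\kappa$ would have absolute value at least $r_i-\area(S_i)>r_i/2$.

Objects which meet at most once have projections at uniformly bounded distance. Thus $\pi_i$ is coarsely Lipschitz on $Z$, and hence on $X$. It commutes with $b_i$, so $b_i$ is loxodromic on $X$.

Let $i<j$, and suppose that $d(go,o)\le K$ and $d(gb_i^po,b_j^qo)\le K$ for some $g\in G$. The circle $\mu$ of height $r_i/2$ in $A$ misses both $o$ and $b_j^qo$. Hence $g^{-1}\mu$ has non-empty projection to $S_i$ and misses both $g^{-1}o$ and $g^{-1}b_j^qo$. These two curves are within $K$ of $o$ and $b_i^po$ respectively. So the distance between $\pi_i(o)$ and $\pi_i(b_i^po)$ is bounded in terms of $K$. This bounds $|p|$. Since $b_j$ is loxodromic, it bounds $|q|$ as well.
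\end{proof}

\subsection{Coloured geodesics}
We shall use $b_0,\dots,b_{15}$. Since $b_0$ and $b_1$ are unrelated, $b_1$ moves the repelling fixed point of $b_0$. So does one of its two autonomous factors, which we call $t$. Then $(b_0^{-p}o\,|\,tb_0^{-p}o)_o$ is bounded for $p\ge0$.

From now on $O(1)$ denotes a bound which depends only on $\delta$, the $b_i$ and $t$. It does not depend on the integers $L,M,R,n$ introduced below. Two geodesics \emph{run along each other} where they stay $O(1)$-close. Only finitely many such constants occur, and we fix the largest.

Let $L$ be a large integer. The \emph{letters} are the elements $b_i^{\pm L}$, of \emph{colour} $i$ for $1\le i\le15$, and the element $t_L=b_0^Ltb_0^{-L}$, of colour $0$. A word in these letters is \emph{coloured} if adjacent letters have different colours.

Let $w$ be a coloured word and $g\in G$. Consider the points $gw'o$, where $w'$ runs over the prefixes of $w$, including those which end in the factor $b_0^L$ of a letter $t_L$. The Gromov products at these points are $O(1)$. By (H1), for large $L$ the geodesic $[go,gwo]$ passes $O(1)$-close to all of them, in order. It is thus divided into intervals, one for each letter, and each interval inherits the colour of its letter. A point where two intervals meet is a \emph{junction}. The lengths of the intervals are comparable to $L$.

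By the Morse lemma, an interval of colour $i$ is $O(1)$-close to a piece of a translate of $\langle b_i\rangle o$, or to two such pieces if $i=0$. The $b_i$ are pairwise unrelated. Hence there is $B=O(1)$ such that intervals of different colours run along each other for a length at most $B$. We take $B$ much larger than the closeness constant, and \emph{fix} $L$ so that all intervals are longer than $100B$.

\begin{lem}\label{L:colour}
Suppose that two coloured geodesics run along each other on a segment $J$.
\begin{enumerate}
\item If $J$ is longer than $10B$, they have a common colour on $J$.
\item If a junction of the first lies in $J$ at distance at least $10B$ from its ends, then the second has a junction within $O(1)$ of it, with the same colours on the same sides.
\end{enumerate}
\end{lem}

\begin{proof}
A segment of length $10B$ meets at most two intervals of each geodesic. So two of these intervals overlap by more than $B$, which proves (1).

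For (2), consider the two segments of length $10B$ adjacent to the junction. Each of them, apart from an end piece of length at most $B$, runs along a single interval of the second geodesic, and that interval has the same colour. No interval is short enough to fit between these two intervals, so they are adjacent.
\end{proof}

\subsection{Counting corners}
Let $R$ be a large integer. For $1\le k\le5$ define the \emph{zone}
$$
z_k=\big(b_{3k-2}^L\,b_{3k-1}^L\,b_{3k}^L\big)^M ,
$$
where $M$ is so large that the intervals of each zone have total length at least $10R$. Put
$$
s_1=z_2z_3z_4,\qquad s_2=z_5^{-1}z_4^{-1}z_1,\qquad s_3=z_2^{-1}z_1^{-1}z_3^{-1}.
$$
A \emph{pattern} is an oriented coloured geodesic $[go,gs_ko]$ with $g\in G$. Its \emph{corner} is the junction between its second and third zones. The words $s_k$ have two evident properties.
\begin{itemize}
\item[(a)] If colour $j$ immediately follows colour $i$ in $s_k$, then $i$ never immediately follows $j$ in $s_k$.
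\item[(b)] No colour occurs both in the first zone of some $s_k$ and in the last zone of some $s_l$.
\end{itemize}

A \emph{chain} from $x$ to $y$ is a sequence of vertices
$$
x=q_0,\ p_1,q_1,\ \dots,\ p_j,q_j,\ p_{j+1}=y,\qquad j\ge0,
$$
in which $[p_i,q_i]$ is a pattern for $1\le i\le j$. Its \emph{excess} is the sum of the consecutive distances minus $d(x,y)$. Its \emph{value} is $jR$ minus the excess. Patterns are longer than $R$, so the values are integers not exceeding $d(x,y)$. Let $P(x,y)$ be the maximal value, and put
$$
\Psi(x,y)=P(x,y)-P(y,x).
$$
Both functions are $G$-invariant, and $P$ is $2$-Lipschitz in each variable.

\begin{lem}\label{L:optimal}
Let $m_1,\dots,m_j$ be the corners of the patterns in a chain of maximal value. They lie within $O(1)$ of $[x,y]$, in order, and consecutive corners are at least $9R$ apart. Each pattern runs along $[x,y]$ in the same direction, except for initial and terminal pieces of length at most $R+O(1)$.
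\end{lem}

\begin{proof}
Put $m_0=x$ and $m_{j+1}=y$. Deleting one or two consecutive patterns does not increase the value. So the part of the chain from the point before them to the point after them has excess at most $2R$. It follows that
\begin{equation}\label{eq:ends}
(m_{i-1}|m_i)_{p_i}\le R,\qquad (m_i|m_{i+1})_{q_i}\le R .
\end{equation}
The corner $m_i$ is at least $10R$ from $p_i$ and from $q_i$. Hence $(m_{i-1}|p_i)_{m_i}$ and $(m_{i+1}|q_i)_{m_i}$ are at least $9R$. In particular consecutive points $m_i$ are at least $9R$ apart. Since $(p_i|q_i)_{m_i}=0$, hyperbolicity gives $(m_{i-1}|m_{i+1})_{m_i}\le2\delta$. Now (H1) proves the first assertion, and \eqref{eq:ends} proves the second.
\end{proof}

For a vertex $m$ within $O(1)$ of $[x,y]$, put
$$
\Delta(x,m,y)=P(x,y)-P(x,m)-P(m,y).
$$

\begin{lem}\label{L:cut}
We have $-O(1)\le\Delta(x,m,y)\le R+O(1)$. If $s\le R$ and no pattern runs along $[x,y]$ for a length $s$ on both sides of $m$, then $\Delta(x,m,y)\le2s+O(1)$.
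\end{lem}

\begin{proof}
The lower bound follows by concatenating chains. For the upper bounds, take a chain of maximal value from $x$ to $y$. By Lemma~\ref{L:optimal}, the vertex $m$ is within $O(1)$ of $[m_i,m_{i+1}]$ for some $0\le i\le j$. Inserting $m$ between $q_i$ and $p_{i+1}$ splits the chain in two and shows that
$$
\Delta(x,m,y)\le2(q_i|p_{i+1})_m .
$$

Approximate the five points $m,m_i,q_i,p_{i+1},m_{i+1}$ by a tree; all lengths below are correct up to $O(1)$. Let $\bar q$ and $\bar p$ be the projections of $q_i$ and $p_{i+1}$ to $[m_i,m_{i+1}]$. Then $(q_i|p_{i+1})_m$ is the distance from $m$ to $[\bar q,\bar p]$, plus the length of the common part of $[\bar q,q_i]$ and $[\bar p,p_{i+1}]$. By \eqref{eq:ends}, the first of these two segments lies in the last zone of the $i$-th pattern, and the second lies in the first zone of the next pattern. (They are trivial for $i=0$ and $i=j$ respectively.) By (b) and Lemma~\ref{L:colour}(1), their common part has length $O(1)$. Thus
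$$
\Delta(x,m,y)\le2d(m,[\bar q,\bar p])+O(1).
$$

Suppose that $d(m,[\bar q,\bar p])>s+O(1)$, where $s\le R$. If $\bar q$ and $\bar p$ both lie after $m$, the $i$-th pattern runs along $[x,y]$ for a length $s$ on both sides of $m$. If both lie before $m$, the next pattern does. This proves the second assertion.

It also shows that either $\Delta(x,m,y)\le O(1)$, or some pattern of the chain passes within $O(1)$ of $m$. In the latter case, replace the two endpoints of this pattern by $m$ and split the chain there. The total value drops by at most $R+O(1)$.
\end{proof}

\begin{lem}\label{L:upper}
There is a constant $C_0$, independent of $R$ and $M$, with the following property for all large $R$. If $g_1,\dots,g_k\in G$ have translation length zero and $k\ge1$, then
$$
|\Psi(o,g_1\cdots g_ko)|\le3(k-1)R+C_0k .
$$
\end{lem}

\begin{proof}
Let $m$ be within $O(1)$ of $[x,y]$. Then
\begin{equation}\label{eq:split}
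\Psi(x,y)-\Psi(x,m)-\Psi(m,y)=\Delta(x,m,y)-\Delta(y,m,x),
\end{equation}
and by Lemma~\ref{L:cut} this has absolute value at most $R+O(1)$. Apply this to the three sides of a triangle, with $m$ a centre of the triangle. Since $\Psi$ is antisymmetric, we obtain
\begin{equation}\label{eq:defect}
|\Psi(x,z)-\Psi(x,y)-\Psi(y,z)|\le3R+O(1).
\end{equation}

Now let $\ell(g)=0$, and let $m$ be as in (H2). Since $d(m,gm)=O(1)$, the isometry $g$ takes $[o,m]$ to a geodesic which runs along $[go,m]$. Suppose that a pattern runs along $[o,go]$, in either direction, for a length $s$ on both sides of $m$. Then this pattern and its image under $g$ run along each other, in opposite directions, on a segment of length $s-O(1)$ adjacent to $m$. If $s$ exceeds a suitable multiple of $L$, this segment contains a junction at distance at least $10B$ from its ends. Lemma~\ref{L:colour}(2) then contradicts (a).

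By Lemma~\ref{L:cut}, both $\Delta(o,m,go)$ and $\Delta(go,m,o)$ are therefore $O(L)$. Also
$$
\Psi(m,go)=\Psi(gm,go)+O(1)=-\Psi(o,m)+O(1).
$$
So \eqref{eq:split} gives $|\Psi(o,go)|=O(L)$. The lemma follows by applying \eqref{eq:defect} $k-1$ times.
\end{proof}

We now construct elements for which this estimate is almost an equality. Put
$$
u=z_1z_2z_3,\qquad h=z_4z_5\,t_L\,z_5^{-1}z_4^{-1},\qquad f_n=(uh)^nu^{-n}.
$$
The element $h$ is conjugate to $t$ in $\Ham(A)$, so it is autonomous. Hence
\begin{equation}\label{eq:product}
f_n=(uhu^{-1})(u^2hu^{-2})\cdots(u^nhu^{-n})
\end{equation}
is a product of $n$ autonomous elements of $\Ham(A)$.

\begin{lem}\label{L:lower}
For all $n\ge1$ we have $\Psi(o,f_no)\ge3(n-1)R-O(n)$.
\end{lem}

\begin{proof}
The element $f_n$ is given by the coloured word
$$
\big(z_1z_2z_3z_4z_5\,t_L\,z_5^{-1}z_4^{-1}\big)^n\big(z_3^{-1}z_2^{-1}z_1^{-1}\big)^n .
$$
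This word contains $n$ copies of $s_1$ and $n-1$ copies each of $s_2$ and $s_3$, and no two of these copies overlap. Their endpoints lie within $O(1)$ of $[o,f_no]$, in order. So they form a chain of excess $O(n)$, and
$$P(o,f_no)\ge(3n-2)R-O(n).$$

Take now a chain of maximal value from $f_no$ to $o$. The corner of a pattern passes from zone $3$ to zone $4$, from $4$ to $1$, or from $1$ to $3$. By Lemmas~\ref{L:optimal} and~\ref{L:colour}(2), each pattern of the chain gives a junction of the word above which passes from zone $4$ to zone $3$, from $1$ to $4$, or from $3$ to $1$. Different patterns give different junctions. The word has exactly one such junction, namely the one between its two powers. So the chain contains at most one pattern, and $P(f_no,o)\le R$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}

\begin{prop}\label{P:key}
Let $A\subset\Sigma$ be an open annulus with non-contractible core, and let $\eps>0$. There are $u,h\in\Ham(A)$, with $h$ autonomous, such that
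$$
\|(uh)^nu^{-n}g\|_{\Ent}\ge(1-\eps)n
$$
for all $n\ge1$ and all $g\in\Ham(\Sigma)$ generated by a Hamiltonian vanishing on $A$.
\end{prop}

\begin{proof}
Take $u$ and $h$ as above, and suppose that $f_ng$ is a product of $k$ elements of zero entropy. The lift of $g$ fixes $o$, so $f_ngo=f_no\ne o$ and $k\ge1$. By Proposition~\ref{P:entropy}, the factors have translation length zero. After increasing $C_0$, Lemmas~\ref{L:upper} and~\ref{L:lower} give
$$
3(n-1)R-C_0n\le\Psi(o,f_no)\le3(k-1)R+C_0k .
$$
Hence $k\ge n(3R-C_0)/(3R+C_0)$. The constant $C_0$ does not depend on $R$ or $n$, so it suffices to take $R$ large.
\end{proof}

Choose pairwise disjoint parallel annuli $A_1,A_2,\dots$ with non-contractible cores. Let $u_l,h_l\in\Ham(A_l)$ be given by Proposition~\ref{P:key}. Elements associated with different annuli commute. Define
$$
\Phi(x)=\prod_l(u_lh_l)^{x_l}u_l^{-x_l},
$$
where all but finitely many factors are trivial.

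The $l$-th factor of $\Phi(x)^{-1}\Phi(y)$ is conjugate in $\Ham(A_l)$ to $(u_lh_l)^nu_l^{-n}$ or to its inverse, where $n=|x_l-y_l|$. By \eqref{eq:product} it is a product of $n$ autonomous elements of $\Ham(A_l)$. A finite product of autonomous elements whose Hamiltonians have disjoint supports is autonomous. Multiplying together the first factors in all the annuli, then the second factors, and so on, we obtain
$$
\mathbf d_{\Aut}(\Phi(x),\Phi(y))\le\|x-y\|_\infty .
$$
For the lower bound, let $x\ne y$ and choose $l$ with $|x_l-y_l|=\|x-y\|_\infty=n$. Up to inversion and conjugation, $\Phi(x)^{-1}\Phi(y)$ equals $(u_lh_l)^nu_l^{-n}g$, where $g$ is generated by a Hamiltonian vanishing on $A_l$. Proposition~\ref{P:key} gives $\mathbf d_{\Ent}(\Phi(x),\Phi(y))\ge(1-\eps)n$.

Finally, let $\{v_1,\dots,v_m\}$ be a metric space with integer distances and diameter $N$. The map $v\mapsto(d(v,v_1),\dots,d(v,v_m),0,0,\dots)$ embeds it isometrically into $\Z^\infty$. Choose $\eps$ with $\eps N<1$. For $n\le N$, the only integer between $(1-\eps)n$ and $n$ is $n$ itself. So the composition with $\Phi$ is isometric for both metrics.
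\qed

\begin{proof}[Proof of Corollary~\ref{C:cones}]
Let $\lambda_j\to\infty$ be the scaling constants of the cone, and let $v_1,v_2,\dots$ be dense in a metric space with metric $d$. The function $\lceil\lambda_jd\rceil$ is a metric with integer values on $\{v_1,\dots,v_j\}$. Embed this finite space isometrically by Theorem~\ref{T:main}, and translate so that $v_1$ goes to the base point. In the ultralimit we obtain an isometric embedding of the dense set. It extends to the whole space because asymptotic cones are complete.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:class}]
If $\Sigma$ is not simply connected, the metric is unbounded by Theorem~\ref{T:main}. Otherwise $\Sigma$ is a sphere, or it is symplectomorphic to an open round disc or to the standard plane \cite{GS}. The autonomous metric is unbounded for the sphere \cite{GG,BS} and for the disc \cite{GG,BK1}, and it is bounded for the plane \cite{BK2}.
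\end{proof}

\begin{thebibliography}{MM2}

\bibitem[Ba]{Ba} A. Banyaga, \emph{The structure of classical diffeomorphism groups}, Kluwer, 1997.

\bibitem[BF]{BF} M. Bestvina, K. Fujiwara, \emph{Bounded cohomology of subgroups of mapping class groups}, Geom. Topol. 6 (2002), 69--89.

\bibitem[BHW]{BHW} J. Bowden, S. Hensel, R. Webb, \emph{Quasi-morphisms on surface diffeomorphism groups}, J. Amer. Math. Soc. 35 (2022), 211--231.

\bibitem[Bow]{Bow} B. Bowditch, \emph{Uniform hyperbolicity of the curve graphs}, Pacific J. Math. 269 (2014), 269--280.

\bibitem[B1]{B1} M. Brandenbursky, \emph{On the autonomous metric on groups of Hamiltonian diffeomorphisms of closed hyperbolic surfaces}, arXiv:1305.2757.

\bibitem[B2]{B2} M. Brandenbursky, \emph{Bi-invariant metrics and quasi-morphisms on groups of Hamiltonian diffeomorphisms of surfaces}, arXiv:1306.3350.

\bibitem[BK1]{BK1} M. Brandenbursky, J. K\k{e}dra, \emph{On the autonomous metric on the group of area-preserving diffeomorphisms of the 2-disc}, arXiv:1207.0624.

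\bibitem[BK2]{BK2} M. Brandenbursky, J. K\k{e}dra, \emph{The autonomous norm on $\Ham(\R^{2n})$ is bounded}, arXiv:1603.02864.

\bibitem[BKS]{BKS} M. Brandenbursky, J. K\k{e}dra, E. Shelukhin, \emph{On the autonomous norm on the group of Hamiltonian diffeomorphisms of the torus}, arXiv:1602.03287.

\bibitem[BM]{BM} M. Brandenbursky, M. Marcinkowski, \emph{Entropy and quasimorphisms}, arXiv:1707.06020.

\bibitem[BS]{BS} M. Brandenbursky, E. Shelukhin, \emph{On the entropy norm on $\Ham(S^2)$}, arXiv:1909.05939.

\bibitem[CDP]{CDP} M. Coornaert, T. Delzant, A. Papadopoulos, \emph{G\'eom\'etrie et th\'eorie des groupes}, Lecture Notes in Math. 1441, Springer, 1990.

\bibitem[FM]{FM} B. Farb, D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[Fu]{Fu} K. Fujiwara, \emph{The second bounded cohomology of a group acting on a Gromov-hyperbolic space}, Proc. London Math. Soc. 76 (1998), 70--94.

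\bibitem[GG]{GG} J.-M. Gambaudo, \'E. Ghys, \emph{Commutators and diffeomorphisms of surfaces}, Ergodic Theory Dynam. Systems 24 (2004), 1591--1617.

\bibitem[GS]{GS} R. Greene, K. Shiohama, \emph{Diffeomorphisms and volume-preserving embeddings of noncompact manifolds}, Trans. Amer. Math. Soc. 255 (1979), 403--414.

\bibitem[He]{He} J. Hempel, \emph{3-manifolds as viewed from the curve complex}, Topology 40 (2001), 631--657.

\bibitem[HPW]{HPW} S. Hensel, P. Przytycki, R. Webb, \emph{1-slim triangles and uniform hyperbolicity for arc graphs and curve graphs}, J. Eur. Math. Soc. 17 (2015), 755--762.

\bibitem[JW]{JW} Y. Jia, R. Webb, \emph{Balanced curves, quasimorphisms, and the equator conjecture}, arXiv:2511.22698.

\bibitem[MM1]{MM1} H. Masur, Y. Minsky, \emph{Geometry of the complex of curves I: Hyperbolicity}, Invent. Math. 138 (1999), 103--149.

\bibitem[MM2]{MM2} H. Masur, Y. Minsky, \emph{Geometry of the complex of curves II: Hierarchical structure}, Geom. Funct. Anal. 10 (2000), 902--974.

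\bibitem[Yo]{Yo} Y. Yomdin, \emph{Volume growth and entropy}, Israel J. Math. 57 (1987), 285--300.

\bibitem[Yg]{Yg} L.-S. Young, \emph{Entropy of continuous flows on compact 2-manifolds}, Topology 16 (1977), 469--471.

\end{thebibliography}

\end{document}
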